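\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Cin}{C_{\rm in}}
\newcommand{\Cfin}{C_{\rm fin}}
\newcommand{\Wb}{\overline W}
\newcommand{\St}{\tilde{\bm S}}
\newcommand{\Mh}{{\cal M}}

\begin{document}

\title{Screening of T-odd final state interactions in single spin asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single spin asymmetries weighted with transverse momentum are usually written as a color factor times one universal matrix element, the Qiu-Sterman function. We extend this relation by including the interaction between the gluon fields of two colliding hadrons. The calculation applies to any hard process initiated by a quark or antiquark from the polarized hadron. It is of first order in the field of that hadron and of all orders in the field of the color singlet spectator clusters of the target. The initial state part of the color factor is unchanged. The final state part is multiplied by an explicit average of the adjoint dipole $S$-matrix of the target, at leading power in the hard scale. The sign change between leptoproduction and the Drell-Yan process is retained, but for an opaque target the final state contribution disappears. In a spectator model the result is complete at order $\alpha_s^3$, and it shows that the weighted asymmetry of a colored final state does not factorize into collinear distributions.
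\end{abstract}

\maketitle

\section{Introduction}

The correlation between transverse spin and quark transverse momentum proposed by Sivers~\cite{Sivers} is generated by initial or final state interactions, which are contained in the gauge link of the quark correlator~\cite{links}. Boer, Mulders and Pijlman (BMP)~\cite{BMP} showed that the first transverse moments of the correlators with future and past pointing links are
\begin{equation}
\Phi_\partial^{[\pm]i}(x)=\Phi_\partial^i(x)\pm\pi\,\Phi_G^i(x,x).
\label{bmp}
\end{equation}
Here $\Phi_\partial$ is T-even and $\Phi_G(x,x)$ is the gluonic pole matrix element of Qiu and Sterman~\cite{QS}. The upper sign belongs to semi-inclusive leptoproduction (SIDIS) and the lower one to the Drell-Yan process (DY). The relation between the Sivers and Qiu-Sterman functions has since been taken to one loop~\cite{STV} and recently to two loops~\cite{twoloop}. The gluonic poles for fragmentation were found to vanish~\cite{frag}.

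For a general hard process the sign in Eq.~(\ref{bmp}) is replaced by a gluonic pole factor $C_G=\Cin+\Cfin$, the sum of an initial and a final state color factor~\cite{GP,gammajet,QVY}. In such processes factorization with transverse momentum dependent functions fails~\cite{CQ,RM}; its failure in the double Sivers asymmetry has recently been quantified~\cite{Zhou26}. These counterexamples leave intact the rule that the once-weighted single spin asymmetry equals $C_G$ times a universal function.

That rule is derived by attaching one gluon from the polarized hadron to the hard partons, and several authors have asked how the field of the other hadron affects it. Sch\"afer and Zhou~\cite{SZ1,SZ2} and Zhou~\cite{Zhou17} combined a collinear expansion for the polarized proton with Wilson lines for the target (see also Ref.~\cite{HXYY}). They found an additional gluon distribution and suggested that collinear twist-three factorization might fail. In a quasi-classical model, Ref.~\cite{Zhou17} finds that the Sivers contribution to forward hadron production drops out. Kovchegov and Santiago~\cite{KS} computed the gluon exchange between a quark and a diquark after both have crossed the target. These are the works closest to ours.

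In this paper we calculate the weighted asymmetry without a collinear expansion of the gluon field, and we include the field produced in the collision. The outcome is that the gluonic pole factor has to be replaced by
\begin{equation}
\Cin+\Cfin\,\Wb(y),\qquad
\Wb(y)=2y^2\int_y^\infty\frac{\dd r}{r^3}\,W(r).
\label{rule}
\end{equation}
Here $y$ is the transverse distance between the active quark and the spectator that deflects it, and $W(r)$ is the $S$-matrix of an adjoint dipole of size $r$ on the target. Equation~(\ref{bmp}) and the known factors $C_G$ are the cases $W=1$ or $\Cfin=0$. Otherwise there is a correction that does not decrease with the hard scale. We also show that at its lowest order this correction cannot be cancelled by any other graph.

Our tools are known ones. The reading of the gluonic pole as an impulse due to the spectator charges is Burkardt's~\cite{Burkardt}. The classical field of two colliding hadrons~\cite{MV,KMW} and its linearization in one of them~\cite{DM} are standard at small $x$, where the force exerted by this field has been used to compute momentum broadening~\cite{IMS}.

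Section II lists the approximations and defines the correlators. Section III treats the gauge links in the field of two hadrons, and Section IV the impulse on the outgoing partons. Cross sections are given in Section V and the fixed order argument in Section VI.

\section{Weighted cross section and correlators}

We consider $A^\uparrow+B\to 1+\dots+n+X$. Hadron $A$ has mass $M$ and transverse spin $\bm S$, and it moves along $n_+$ (the $+z$ direction). Hadron $B$ is unpolarized and moves along $n_-$. Boldface denotes transverse vectors. The particles $j=1,\dots,n$ are the partons, photons or leptons produced in a hard process $a+b\to1+\dots+n$. Their transverse masses are of order $Q$ and their total transverse momentum is $\bm q$. All hadronic scales, including the saturation scale of $B$, are denoted by $\Lambda\ll Q$.

We take $a$ to be a quark or antiquark and keep the terms in which $a$ and $b$ are unpolarized. The observable is
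\begin{equation}
\langle\bm q\rangle=\int\dd^2q\ \bm q\ \frac12\left[\frac{\dd\sigma(\bm S)}{\dd^2q}-\frac{\dd\sigma(-\bm S)}{\dd^2q}\right].
\end{equation}
The hard variables are held fixed, and the unweighted cross section is $\sum\hat\sigma_{ab}\,f_1^a(x_a)f_1^b(x_b)$. We use the following approximations.
\begin{itemize}
\item[(a)] The hard amplitude $\Mh$ is taken at tree level, and we keep the leading power in $\Lambda/Q$.
\item[(b)] The hard partons move in the classical Yang-Mills field generated by the spectators of both hadrons.
\item[(c)] This field is calculated to first order in the charges of $A$ and to all orders in those of $B$.
\item[(d)] The field of $B$ is not correlated with the color of $b$. This holds for the field of color singlet clusters that do not contain $b$, such as the other nucleons in a nucleus of independent nucleons.
\end{itemize}
In Section VI we exhibit a case in which (a)--(d) omit nothing at leading power.

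Let $T^c$ be the color generators of the various partons. Color conservation reads $\sum_jT_j^c\Mh=\Mh(T_a^c+T_b^c)$. With traces over color and spin we define
\begin{equation}
C_j=\frac{\Tr(\Mh^\dagger T_j^c\Mh T_a^c)}{C_F\Tr(\Mh^\dagger\Mh)},\qquad
\Cin=\frac{\Tr(\Mh^\dagger\Mh T_b^cT_a^c)}{C_F\Tr(\Mh^\dagger\Mh)},\qquad
\Cfin=\sum_jC_j=1+\Cin .
\label{colors}
\end{equation}

We use $iD_\mu=i\partial_\mu+gA_\mu$ and write $\bm a=g\bm A$, so that the kinetic transverse momentum is $-i\nabla+\bm a$. For hadron $A$ alone we choose the gauge $A^+=0$, with a transverse field $\bm a_A(\xi^-,\bm r)$ that vanishes at $\xi^-=-\infty$. After the hadron has passed, this field equals
\begin{equation}
\alpha^i(\bm r)=\int_{-\infty}^\infty\dd\xi^-\,gG^{+i}(\xi^-,\bm r).
\end{equation}
We will need the gluonic pole matrix element with the gluon at a transverse distance $\bm r$ from the quark,
\begin{equation}
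2\pi\,\Phi_G^i(x,x;\bm r)=\int\frac{\dd\xi^-}{2\pi}\,e^{ixP^+\xi^-}
\langle P,S|\overline\psi(0)\,\alpha^i(\bm r)\,\psi(\xi^-)|P,S\rangle .
\label{phiG}
\end{equation}
In other gauges the three fields are joined by links via $\xi^-=-\infty$. At $\bm r=0$ this is the matrix element in Eq.~(\ref{bmp}).

Let $\bm F(x,\bm r)$ be the spin dependent part of $\frac12\Tr[\gamma^+\pi\bm\Phi_G(x,x;\bm r)]$. The $\gamma^+$ projection of $\Phi_\partial$ vanishes, so Eq.~(\ref{bmp}) gives
\begin{equation}
\bm F(x,0)=M f_{1T}^{\perp(1)}(x)\,\St,\qquad \St=\hat z\times\bm S,
\end{equation}
where $f_{1T}^{\perp(1)}$ is the first moment of the SIDIS Sivers function.

To first order, spectators at positions $\bm y_s$ produce
\begin{equation}
\bm\alpha^c(\bm r)=\frac{g^2}{2\pi}\sum_sT_s^c\,\frac{\bm r-\bm y_s}{|\bm r-\bm y_s|^2}.
\label{coulomb}
\end{equation}
Hence $\bm F$ is a gradient and is fixed by its divergence. Rotational invariance and parity allow a single structure,
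\begin{equation}
\nabla\cdot\bm F(x,\bm r)=-2M\,\varphi(x,r)\ \hat{\bm r}\cdot\St .
\label{varphi}
\end{equation}
The sources in a ring of radius $y$ and width $\dd y$ give
\begin{equation}
\bm F_y(\bm r)=\theta(y-r)\,\bm k+\theta(r-y)\,\frac{y^2}{r^2}\,R\,\bm k,\qquad
\bm k=M\St\,\varphi(x,y)\,\dd y,
\label{ring}
\end{equation}
with $R^{ij}=\delta^{ij}-2\hat r^i\hat r^j$. Indeed, $\bm F_y$ is the gradient of $\bm k\cdot\bm r\,\min(1,y^2/r^2)$, which is harmonic off the ring, and its radial component jumps by $-2\hat{\bm r}\cdot\bm k$. In particular
\begin{equation}
f_{1T}^{\perp(1)}(x)=\int_0^\infty\dd y\ \varphi(x,y).
\label{sum}
\end{equation}
The function $\varphi$ thus resolves the Sivers moment according to the distance of the spectators.

\section{Gauge links in the field of two hadrons}

Hadron $B$ alone is described in the gauge $A^-=0$ by a field $\bm a_B(\xi^+,\bm r)$ that vanishes at $\xi^+=-\infty$. After $B$ has passed, this field is a pure gauge,
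\begin{equation}
\bm\beta(\bm r)=-iV^\dagger(\bm r)\nabla V(\bm r),
\end{equation}
where $V(\bm r)$ is the Wilson line through $B$. In a frame where the hard partons have rapidities of order one, $A$ and $B$ occupy the slabs $|\xi^-|\lesssim1/Q$ and $|\xi^+|\lesssim1/Q$. The hard process takes place where the slabs overlap.

\subsection{The overlap region}

The superposition $\bm a=\bm a_A+\bm a_B$ solves the field equations wherever at most one hadron has arrived. Elsewhere, commutators of the two fields act as sources. They induce longitudinal components of order $\Lambda^2\xi^\pm$, and a transverse correction that obeys $\partial_+\partial_-\delta\bm a={\cal O}(\Lambda^3)$. The superposition therefore holds up to relative terms of order $\Lambda^2\xi^+\xi^-$. At leading power the fields $\psi_a$ and $\psi_b$ of the incoming partons are likewise those of the separate hadrons~\cite{BT}. Since $\bm a={\cal O}(\Lambda)$ in this gauge, attachments to the internal lines of $\Mh$ are power suppressed.

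The amplitude is proportional to
\begin{equation}
\int\dd^4\xi\ e^{iq\cdot\xi}\,\langle X|\,Y(\xi)\,\Mh\,\psi_a(\xi)\psi_b(\xi)\,|A,B\rangle .
\end{equation}
Here $Y$ is the product of the links along the paths of the outgoing partons, including their transverse pieces at infinity. A partial integration turns the weight $\bm q$ into $-i\nabla$. For any field $\phi$ in the color space of the outgoing partons,
\begin{equation}
-i\nabla\,[Y\phi]=Y\Bigl[-i\nabla+\sum_jT_j^c\bigl(\bm a^c(\xi)+\bm K_j^c\bigr)\Bigr]\phi,\qquad
K_j^\mu=\int_\xi^\infty\dd\zeta^\nu\,gG_\nu{}^\mu(\zeta).
\label{link}
\end{equation}
The integral runs along the path of parton $j$, with the field strength transported to $\xi$. It suffices to verify Eq.~(\ref{link}) for one link in one gauge, as both sides are covariant. Choose the gauge in which the component of $A$ along the path vanishes and $A\to0$ at its far end. Then the link is unity and $K^\mu=-gA^\mu(\xi)$, so the identity holds.

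Inside the slabs the integrand of $\bm K_j$ is the total derivative of $\bm a$, up to terms of order $\Lambda^2$ that act during a time $1/Q$. Placing the hard vertex at $\bm r=0$, we get
\begin{equation}
\bm a(\xi)+\bm K_j=\bm\alpha(0)+\bm\beta(0)+\bm\Delta_j+{\cal O}(\Lambda^2/Q),
\label{split}
\end{equation}
where $\Delta_j^\mu$ is the part of $K_j^\mu$ collected after the parton has left both hadrons.

The integral over $\bm q$ puts the vertices of the amplitude and its conjugate at the same transverse position. Their longitudinal separation is ${\cal O}(1/Q)$, so that $Y^\dagger Y=1$ at leading power. Omitting $\bm\Delta_j$ for the moment, and a common factor $\hat\sigma_{ab}f_1^b$, there are three contributions.
\begin{enumerate}
\item The derivative of $\psi_a$ gives $\Phi_\partial^{[-]}$, because in our gauge the past pointing link is unity. It contributes $-\bm F(x,0)$.
\item With open color indices, the matrix element of $\bm\alpha^c(\bm r)$ between the quark fields is proportional to $T_a^c$. Normalizing with Eq.~(\ref{phiG}) and using Eq.~(\ref{colors}) gives the rule
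\begin{equation}
T_j^c\,\bm\alpha^c(\bm r)\ \to\ 2\,C_j\,\bm F(x,\bm r).
\label{avA}
\end{equation}
The term $\bm\alpha(0)$ thus contributes $2\Cfin\bm F(x,0)$.
\item The derivative of $\psi_b$ and the term $\bm\beta(0)$ multiply $f_1^a$ and do not depend on $\bm S$.
\end{enumerate}
The sum is
\begin{equation}
(2\Cfin-1)\,\bm F(x,0)=(\Cin+\Cfin)\,\bm F(x,0),
\label{standard}
\end{equation}
which is the known gluonic pole factor. The known result therefore amounts to neglecting $\bm\Delta_j$. But after the collision the field strength $gG$ is of order $\Lambda^2$ for a time of order $1/\Lambda$. The impulse $\bm\Delta_j$ is then of order $\Lambda$, like the terms that were kept.

\subsection{The forward lightcone}

On the scale $1/\Lambda$ the slabs are infinitely thin and the field between them is boost invariant. We use the proper time $\tau=\sqrt{2\xi^+\xi^-}$, the space-time rapidity $\eta$ and the gauge $A_\tau=0$. We put $w=-gA_\eta$, so that the longitudinal force on a charge at rest is $\tau^{-1}\partial_\tau w$. The initial conditions at $\tau=0$ are~\cite{KMW}
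\begin{equation}
\bm a=\bm\alpha+\bm\beta,\qquad \partial_\tau\bm a=0,\qquad w=0,\qquad
\tau^{-1}\partial_\tau w=i[\beta^i,\alpha^i].
\end{equation}
The sign of the last condition follows from Gauss' law across the sheet $t=z>0$. There the transverse force is $\bm\alpha\,\delta(t-z)$ and the longitudinal force is proportional to $\theta(t-z)$. The charge on the sheet is still $\nabla\cdot\bm\alpha$. Hence $\nabla\cdot\bm\alpha+i[\beta^i,\alpha^i]-\tau^{-1}\partial_\tau w=\nabla\cdot\bm\alpha$.

We remove $\bm\beta$ by the gauge transformation $\Omega(\bm r)=V^\dagger(0)V(\bm r)$. Since $\Omega(0)=1$, it does not rotate the hard partons at the vertex. The initial values of $\bm a$ and $\tau^{-1}\partial_\tau w$ become
\begin{equation}
\bm c=\Omega\,\bm\alpha\,\Omega^\dagger,\qquad
{\cal E}=\nabla\cdot\bm c-\Omega\,(\nabla\cdot\bm\alpha)\,\Omega^\dagger .
\label{initial}
\end{equation}
The whole field is now of first order in $\bm\alpha$, and the Yang-Mills equations reduce to
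\begin{equation}
\tau^{-1}\partial_\tau(\tau\partial_\tau\bm a)=\nabla^2\bm a-\nabla(\nabla\cdot\bm a),\qquad
\nabla\cdot\partial_\tau\bm a=0,\qquad
\tau\,\partial_\tau(\tau^{-1}\partial_\tau w)=\nabla^2w .
\end{equation}
Let $\bm c=\bm c_1+\bm c_2$, where $\bm c_1=\nabla\nabla^{-2}\nabla\cdot\bm c$ is a gradient and $\bm c_2$ has no divergence. For a mode with wave vector $\bm l$ the solution is~\cite{DM}
\begin{equation}
\bm a(\tau,\bm l)=\bm c_1(\bm l)+J_0(l\tau)\,\bm c_2(\bm l),\qquad
w(\tau,\bm l)=\frac{\tau}{l}\,J_1(l\tau)\,{\cal E}(\bm l).
\label{solution}
\end{equation}
It contains all orders in the field of $B$ through $\Omega$.

\section{The impulse on the outgoing partons}

A parton with transverse momentum $\bm p$ and transverse mass $m_T$ moves at fixed $\eta$ along $\bm r=\bm v\tau$, where $\bm v=\bm p/m_T$. Its color precession in the field (\ref{solution}) affects the impulse only at second order in $\bm\alpha$. The transverse impulse, and the longitudinal one in the frame where $p^z=0$, are
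\begin{equation}
\bm\Delta=\int_0^\infty\dd\tau\left[\frac{\dd\bm a}{\dd\tau}-\nabla(\bm v\cdot\bm a)\right],\qquad
\Delta^z=\int_0^\infty\frac{\dd\tau}{\tau}\,\frac{\dd w}{\dd\tau}=\int_0^\infty\dd\tau\,\frac{w}{\tau^2}.
\end{equation}
Total derivatives are taken along the path. The static gradient $\bm c_1$ exerts no force. With $u=\hat{\bm l}\cdot\bm v$ and the integrals of Appendix~\ref{appA} we find
\begin{align}
\bm\Delta&=-\int\frac{\dd^2l}{(2\pi)^2}\left[\bm c_2(\bm l)+i\hat{\bm l}\ \frac{\bm v\cdot\bm c_2(\bm l)}{\sqrt{1-u^2}}\right],
\label{DT}\\
\Delta^z&=\int\frac{\dd^2l}{(2\pi)^2}\ \frac{{\cal E}(\bm l)}{l}\left[iu+\sqrt{1-u^2}\right].
\label{DL}
\end{align}
Since $|\bm v\cdot\bm c_2|\le\sqrt{1-u^2}\,|\bm c_2|$, the limit of massless partons is finite. The first term in Eq.~(\ref{DT}) is Faraday induction. The collision creates a longitudinal chromomagnetic field $\nabla\times\bm c$, whose decay pushes the parton sideways.

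Next we average over the two hadrons. By (d) and global color invariance,
\begin{equation}
\langle\Omega(\bm r)\,t^c\,\Omega^\dagger(\bm r)\rangle_B=W(r)\,t^c,\qquad
W(r)=\frac{\bigl\langle|{\rm tr}\,V^\dagger(0)V(\bm r)|^2\bigr\rangle_B-1}{N_c^2-1}.
\label{W}
\end{equation}
The average is over configurations of $B$ with parton $b$ at the origin. It depends only on $r=|\bm r|$ because $B$ is unpolarized. One has $W(0)=1$ and $|W|\le1$. Equations~(\ref{avA}) and (\ref{initial}) now give
\begin{equation}
T_j^c\,\bm c^c\to2C_j\,W\bm F,\qquad
T_j^c\,{\cal E}^c\to2C_j\left[\nabla\cdot(W\bm F)-W\,\nabla\cdot\bm F\right].
\end{equation}
By Eq.~(\ref{ring}) the first expression is even in $\bm r$ and the second is odd. The terms with square roots in Eqs.~(\ref{DT}) and (\ref{DL}) are then odd in $\bm l$ and integrate to zero.

From here on $\Delta_j$ denotes the spin dependent average of $T_j^c\Delta_j^c$. With $\bm L=\nabla\nabla^{-2}\nabla\cdot(W\bm F)$, the remaining terms are
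\begin{equation}
\bm\Delta_j=2C_j\,[\bm L-\bm F]_{\bm r=0},\qquad
\Delta_j^z=-2C_j\ \bm v_j\cdot\left[\bm L-\nabla\nabla^{-2}(W\,\nabla\cdot\bm F)\right]_{\bm r=0}.
\end{equation}

We evaluate them for the ring (\ref{ring}). Its divergence is supported at $r=y$, so $\nabla\nabla^{-2}(W\nabla\cdot\bm F_y)=W(y)\bm F_y$. For $\bm L$ the kernel in Appendix~\ref{appA} gives
\begin{equation}
\bm L(0)=\frac12\,\bm k+{\rm PV}\!\int\frac{\dd^2r}{2\pi r^2}\,W(r)\,R\,\bm F_y(\bm r).
\end{equation}
The region $r<y$ does not contribute, because $R$ has zero angular average. For $r>y$ we use $R^2=1$ and obtain
\begin{equation}
\bm L(0)=\left[\frac12+y^2\int_y^\infty\frac{\dd r}{r^3}\,W(r)\right]\bm k=\frac12\left[1+\Wb(y)\right]\bm k .
\end{equation}
The impulse due to the ring is therefore
\begin{equation}
\bm\Delta_j=C_j\left[\Wb(y)-1\right]\bm k,\qquad
\Delta_j^z=C_j\left[2W(y)-\Wb(y)-1\right]\bm v_j\cdot\bm k .
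\label{impulse}
\end{equation}
Apart from $C_j$, the transverse impulse does not depend on the mass, energy or direction of the parton.

The energy transfer is fixed by the mass shell condition. To write the result covariantly, let $k_T^\mu$ be the four-vector corresponding to $\bm k$ and define
\begin{equation}
k_\pm^\mu=k_T^\mu-\frac{k_T\cdot p_j}{n_\pm\cdot p_j}\,n_\pm^\mu .
\end{equation}
In the frame where $p_j^z=0$ one has $k_\pm^z=\pm\bm v_j\cdot\bm k$. A parton that crosses all of $A$ keeps $n_+\cdot p_j$ fixed and receives $2C_jk_+^\mu$. The usual final state gluonic pole is half of this. Adding Eq.~(\ref{impulse}) to it gives
\begin{equation}
C_jk_+^\mu+\Delta_j^\mu=C_j\left\{W(y)\,k_+^\mu+\left[\Wb(y)-W(y)\right]k_-^\mu\right\}.
\label{four}
\end{equation}

The first term is the usual final state interaction, reduced because $B$ has rotated the colors of the quark and the spectator differently. This is the kind of mechanism considered in Ref.~\cite{KS}. The second term has the kinematics of an interaction with a charge moving along with $B$.

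Equation~(\ref{four}) also provides a check. The transverse and longitudinal impulses come from the two independent modes in Eq.~(\ref{solution}). They combine such that the coefficient of $k_+^\mu$ is exactly the color correlation $W(y)$ that survives between the quark and the spectator.

\section{Weighted cross sections}

\subsection{The general result}

We sum the transverse impulse (\ref{impulse}) over partons and rings and add Eq.~(\ref{standard}). Under the approximations (a)--(d) this gives
\begin{equation}
\langle\bm q\rangle=M\St\,\sum_{a,b}\hat\sigma_{ab}\,f_1^b(x_b)
\left[\Cin\,f_{1T}^{\perp(1)a}(x_a)+\Cfin\,f_{1T,B}^{\perp(1)a}(x_a)\right],
\label{main}
\end{equation}
where the sum includes all subprocesses and the screened Sivers moment is
\begin{equation}
f_{1T,B}^{\perp(1)}(x)=\int_0^\infty\dd y\ \varphi(x,y)\,\Wb(y),\qquad
\Wb(y)=\int_0^1\dd t\ W\bigl(y/\sqrt t\bigr).
\label{screened}
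\end{equation}
The last form of $\Wb$ follows from Eq.~(\ref{rule}) with $t=y^2/r^2$.

The screened moment depends on both hadrons. It is not determined by the Qiu-Sterman function, which fixes only the integral (\ref{sum}). For a given $W$, however, the same two functions describe all hard processes, whatever the number of outgoing partons.

Table~\ref{tab} lists some color factors. They follow from $\Cin=\sum_\lambda P_\lambda\,(C_\lambda-C_F-C_b)/2C_F$, where $C_\lambda$ and $C_b$ are Casimir invariants and $P_\lambda$ is the fraction of $\hat\sigma$ in which $a$ and $b$ have total color $\lambda$. For $qq'$ scattering $P_{\bar3}=2/3$ and $P_6=1/3$. For $q\bar q'$ scattering $P_1=8/9$ and $P_8=1/9$. The other processes have a single channel. The sums $C_G$ agree with Refs.~\cite{GP,gammajet,QVY}.

\begin{table}[h]
\caption{Color factors for $N_c=3$. For a transparent target the Sivers moment is multiplied by $C_G$, for an opaque one by $\Cin$.}
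\label{tab}
\begin{tabular}{l|ccc}
process & $\Cin$ & $\Cfin$ & $C_G$\\ \hline
$q\ell\to q\ell$ & $0$ & $1$ & $1$\\
$q\bar q\to\ell\bar\ell$ & $-1$ & $0$ & $-1$\\
$qg\to q\gamma$ & $-9/8$ & $-1/8$ & $-5/4$\\
$q\bar q\to g\gamma,\ q'\bar q'$ & $1/8$ & $9/8$ & $5/4$\\
$qq'\to qq'$ & $-1/4$ & $3/4$ & $1/2$\\
$q\bar q'\to q\bar q'$ & $-7/8$ & $1/8$ & $-3/4$
\end{tabular}
\end{table}

\subsection{SIDIS and the Drell-Yan process}

If $B$ is a lepton, then $W=1$ and the bracket in Eq.~(\ref{main}) is $+f_{1T}^{\perp(1)}$. In DY all $C_j$ vanish and the bracket is $-f_{1T}^{\perp(1)}$ for every target. The two cases treated by BMP are thus protected, for different reasons. In SIDIS no field is produced in the collision. In DY a field is produced, but no hard particle feels it.

\subsection{Dense targets}

Suppose that $\varphi$ is integrable and that the target becomes opaque, $W(r)\to0$ for every $r>0$. Dominated convergence in Eq.~(\ref{screened}) gives $f_{1T,B}^{\perp(1)}\to0$. The asymmetry is then again proportional to the Qiu-Sterman function, with a different factor,
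\begin{equation}
C_G\ \to\ \Cin=\tfrac12\,(C_G-1).
\label{black}
\end{equation}
For $q\bar q\to q'\bar q'$ this is a reduction by a factor of ten, and for $qq'\to qq'$ a change of sign.

As an illustration, take $\varphi\propto y\,e^{-y^2/R_A^2}$ and $W=e^{-Q_s^2r^2/4}$. With $z=Q_s^2R_A^2/4$,
\begin{equation}
\frac{f_{1T,B}^{\perp(1)}}{f_{1T}^{\perp(1)}}=\int_0^1\frac{t\,\dd t}{t+z}=1-z\ln\left(1+\frac1z\right).
\end{equation}
The screening is governed by $Q_sR_A$ rather than by $Q_s/Q$. At $Q_sR_A=2$ the ratio is $1-\ln2<1/3$, so that the $qq'$ contribution has already changed sign.

For $qg\to q\gamma$ our factor moves from $-5/4$ to $-9/8$ as the target becomes opaque. This differs from Ref.~\cite{SZ2}, whose formula gives $-1$ in the quasi-classical model used there, at any density. The two calculations make different approximations. In Ref.~\cite{SZ2} the gluon $b$ is itself part of the classical field, and the transverse momentum of the gluon from $A$ is set to zero in the amplitude. The second step removes the radiation field in the forward lightcone, which in our calculation contributes at leading power.

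\section{Universality at fixed order}

One might suspect that the new term is cancelled by contributions outside (a)--(d). We now exclude this at the lowest order where it appears.

We use the model of Rogers and Mulders~\cite{RM}. Each hadron consists of a scalar quark and a Dirac spectator, coupled to $SU(N_c)$ gluons. The hard exchange is colorless, so $\Cin=0$ and $\Cfin=1$.

We add to $B$ a color singlet pair of heavy quarks of a new flavor. Their transverse positions $\bm z_1,\bm z_2$ relative to $b$ have a smooth, isotropic distribution of finite extent. The pair carries a momentum fraction smaller than $x_b$. In the rest frame of $B$ it lies far enough along the beam axis not to interact with the other constituents. No collinear distribution of $B$ at momentum fractions of $x_b$ or above then depends on the size of the pair. Any factorization formula built from such distributions predicts that $\langle\bm q\rangle$ is independent of this size, to all orders.

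To find the graphs that can spoil this, we use the power counting for classical sources~\cite{GV}. At leading power the spectators are eikonal lines, which enter through their positions and color generators. Write the Heisenberg equations for the gluon field and for the precession of the spectator colors in terms of $gA$ and $\hat T=g^2T$. The coupling then occurs in three places only:
\begin{enumerate}
\item in the canonical commutators of $gA$;
\item in the commutators $[\hat T^c,\hat T^d]=ig^2f^{cde}\hat T^e$;
\item in the current of the hard partons.
\end{enumerate}
Each is proportional to $g^2$. Iterating the equations with retarded boundary conditions, and symmetrizing the products of spectator generators, gives
\begin{equation}
\langle\bm q\rangle=\sum_{L\ge0}g^{2L}\,\bigl\langle\bm{\mathcal P}_L(\hat T)\bigr\rangle .
\end{equation}
The term $\bm{\mathcal P}_0$ neglects all three items and is approximation (b). A monomial of degree $n$ in $\bm{\mathcal P}_L$ is of order $g^{2(n+L)}$.

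Consider a term that depends both on the spin of $A$ and on the pair. It has degree at least two in the generators of the pair, since these have zero expectation value in a singlet. It also has degree at least one in the generator of the spectator of $A$. Otherwise that spectator can be integrated out, which leaves the lowest order momentum distribution of the scalar quark, and this is independent of spin (Appendix~\ref{appB}). Thus $n\ge3$ and the term is at least of order $g^6$. At order $g^6$ it has $L=0$, is linear in the charge of the spectator of $A$, and involves no spectator of $B$ other than the pair. Conditions (b), (c) and (d) then hold exactly.

Radiative corrections to $\Mh$ or to the wave function of $A$ cost at least a factor $g^2$. At order $g^6$ they could only accompany terms in which the pair is the sole source. Its field is then a pure gauge outside its own slab. By Eq.~(\ref{split}) it enters only through $\bm\beta(0)$, a color octet whose average vanishes.

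It follows that Eq.~(\ref{main}) gives the entire dependence on the pair at order $\alpha_s^3$. Appendix~\ref{appB} shows that in this model $\varphi\propto\alpha_sK_0(\mu y)K_1(\mu y)$ and
\begin{equation}
W(r)=1-\alpha_s^2\,N(r),\qquad
N(r)=\left\langle\ln^2\frac{|\bm r-\bm z_1|\,|\bm z_2|}{|\bm r-\bm z_2|\,|\bm z_1|}\right\rangle .
\label{N}
\end{equation}
The pair therefore changes the weighted cross section by
\begin{equation}
\delta\langle\bm q\rangle=-\alpha_s^2\,M\St\ \hat\sigma_{ab}\,f_1^b(x_b)
\int_0^\infty\dd y\ \varphi(x_a,y)\int_0^1\dd t\ N\bigl(y/\sqrt t\bigr).
\label{violation}
\end{equation}

The function $N$ is bounded and is ${\cal O}(r^2|\ln r|)$ at small $r$. The inner integral is then ${\cal O}(y^2\ln^2y)$, and Eq.~(\ref{violation}) is finite. Its integrand has a fixed sign, so it is nonzero. It tends to zero when the pair shrinks to a point.

The weighted asymmetry thus depends on the size of the pair at leading power, and collinear factorization fails for it. The failure occurs two orders in $\alpha_s$ above the leading term, so it does not conflict with next-to-leading order calculations.

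\section{Summary and conclusions}

We have extended the relation between weighted single spin asymmetries and gluonic poles to collisions in which both hadrons carry a gluon field. The region where the hadrons overlap reproduces the relation of Boer, Mulders and Pijlman and the known gluonic pole factors. The field left behind by the collision adds an impulse of the same power in the hard scale.

We obtained this impulse in closed form. It replaces the Sivers moment in the final state term by the screened moment (\ref{screened}). The sign change between SIDIS and DY is unaffected. For an opaque target only the initial state interaction remains, and the gluonic pole factor becomes $(C_G-1)/2$. In a spectator model the correction is complete at order $\alpha_s^3$ and gives a counterexample to the universality of the first transverse moment.

The all-order formula (\ref{main}) rests on the approximations (a)--(d). For a proton target, terms of second order in the field of $A$, and color correlations between $b$ and its own spectators, can be as large as the terms we kept. Equation~(\ref{main}) is therefore best suited to the nuclear dependence of an asymmetry. We have not included evolution or hadronization.

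The impulse (\ref{four}) also shifts single particle spectra at relative order $\Lambda/Q$, which is the order of the asymmetry in $p^\uparrow p\to\pi X$. We have not worked out that observable. A direct test of the present result would be to compare weighted dijet or heavy quark pair asymmetries on light and heavy targets, with the Drell-Yan process as a reference.

\appendix

\section{Integrals}
\label{appA}

The Laplace transforms of $J_0(t)$ and $J_1(t)/t$ are $(1+p^2)^{-1/2}$ and $(1+p^2)^{1/2}-p$. For $p\to-iu$ with $|u|<1$ they give
\begin{equation}
\int_0^\infty\dd t\ e^{iut}J_0(t)=\frac1{\sqrt{1-u^2}},\qquad
\int_0^\infty\frac{\dd t}{t}\ e^{iut}J_1(t)=\sqrt{1-u^2}+iu .
\end{equation}
With $t=l\tau$ these yield the second term of Eq.~(\ref{DT}) and Eq.~(\ref{DL}). The first term of Eq.~(\ref{DT}) is the integral of the total derivative, with $J_0(0)=1$ and $J_0(\infty)=0$.

The kernel of $\nabla^{-2}$ in two dimensions is $(2\pi)^{-1}\ln r$. The projector onto gradients therefore has the kernel
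\begin{equation}
\nabla_i\nabla_j\,\frac{\ln r}{2\pi}=\frac12\,\delta^{ij}\,\delta^2(\bm r)+{\rm PV}\,\frac{R^{ij}}{2\pi r^2}.
\end{equation}
The principal value excludes a small disk around the origin. The contact term is fixed by taking the trace.

\section{Ingredients of the spectator model}
\label{appB}

Let $m_q$ and $m_s$ be the masses of the scalar quark and the spectator. Define $\bar m=m_s+(1-x)M$ and $\mu^2=(1-x)m_q^2+xm_s^2-x(1-x)M^2$, which is positive for a stable hadron. As a matrix in spin space, the lightfront wave function at relative transverse momentum $\bm l$ is
\begin{equation}
\Psi(x,\bm l)\propto\frac{\bar m\pm i\,\bm\sigma\cdot(\hat z\times\bm l)}{l^2+\mu^2}.
\end{equation}
The sign will not matter. The product $\Psi^\dagger\Psi$ is a multiple of the unit matrix, so the momentum distribution does not depend on spin.

In position space $\Psi\propto[\bar m\pm\bm\sigma\cdot(\hat z\times\nabla)]K_0(\mu y)$. The density of the spectator is then $n_0(y)+n_1(y)\,\hat{\bm y}\cdot\St$, with
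\begin{equation}
n_1(y)\propto\bar m\,\mu\,K_0(\mu y)K_1(\mu y).
\end{equation}
In a singlet $T_a^cT_s^c=-C_F$, and Eqs.~(\ref{phiG}), (\ref{coulomb}) and (\ref{varphi}) give $\varphi=\pi\alpha_sC_F\,n_1/M$. For a pointlike vertex the integral (\ref{sum}) has the usual ultraviolet divergence at $y\to0$. That divergence does not involve the pair and is absent from Eq.~(\ref{violation}).

For the pair, Eq.~(\ref{coulomb}) gives $V=e^{i\chi}$ at lowest order, with $\chi^c(\bm r)=2\alpha_s\sum_{i=1,2}T_i^c\ln|\bm r-\bm z_i|$. The second order corrections to the exponent are commutators and drop out of the trace in Eq.~(\ref{W}). Hence
\begin{equation}
1-W(r)=\frac{N_c}{2(N_c^2-1)}\,\bigl\langle[\chi(\bm r)-\chi(0)]^c\,[\chi(\bm r)-\chi(0)]^c\bigr\rangle .
\end{equation}
On a singlet $T_2^c=-T_1^c$, and $T_1^cT_1^c=(N_c^2-1)/2N_c$. This gives Eq.~(\ref{N}).

\end{document}
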